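\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{Rigid Dualizing Complexes via the K\"unneth Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}_{\mathrm{f}}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
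\newcommand{\e}{\mathrm{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yekutieli and Zhang on rigid
dualizing complexes over essentially finite type algebras: existence,
uniqueness, and compatibility with finite and essentially smooth
homomorphisms. The base ring is regular of finite dimension, and no
flatness is assumed. If a complex is written as a dual over a polynomial
ring, then the K\"unneth map is itself the K-injective resolution needed to
form its square. The square can then be read off by adjunction, and a rigid
structure becomes a multiplication on a projective module of rank at most
one.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A dualizing complex in the sense of Grothendieck \cite{RD} can be shifted
and twisted by invertible modules, and every unit of the ring acts on it as
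an automorphism. Van den Bergh \cite{VdB}, working over a field, found an
additional structure that singles out one dualizing complex. Yekutieli and
Zhang \cite{YZ1, YZ2} extended this structure to algebras over a regular
base ring, and made it the foundation of a treatment of Grothendieck duality
for rings. The purpose of this paper is to prove the main theorem of
\cite{YZ2} by a direct calculation.

Throughout, $\K$ is a regular noetherian ring of finite Krull dimension.
An {\em algebra} is a commutative essentially finite type $\K$-algebra, and
$\otimes$ means $\otimes_{\K}$. We write $\Der(A)$ for the derived category
of $A$-modules. The subscript $\mathrm{f}$ indicates finitely generated
cohomology modules, and the superscript $\mathrm{b}$ bounded cohomology.
A complex $R \in \Dbf(A)$ is {\em dualizing} when its injective dimension is
finite and $A \to \RHom_A(R, R)$ is an isomorphism.

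The {\em square} of $M \in \Der(A)$ is
\[ \Sq_{A/\K} M := \RHom_{A \Lotimes A}(A, M \Lotimes M) \in \Der(A) ; \]
the formula is made precise in Section \ref{sec.review}. A {\em rigid
complex} consists of $M \in \Dbf(A)$ and a {\em rigidifying isomorphism}
$\rho : M \iso \Sq_{A/\K} M$. A morphism $\phi : M \to M'$ between rigid
complexes is {\em rigid} if
$\rho' \circ \phi = \Sq_{A/\K}(\phi) \circ \rho$.

Two operations attached to an algebra homomorphism $f^* : A \to B$ appear in
the theorem. If $f^*$ is finite, put $f^{\flat} M := \RHom_A(B, M)$. If $f^*$
is {\em essentially smooth}, that is, formally smooth and essentially of
finite type, then $B$ is flat over $A$ and $\Omega^1_{B/A}$ is a projective
$B$-module of finite rank $d$. In this case put
$f^{\sharp} M := \Omega^d_{B/A}[d] \otimes_A M$, the formula being read
separately on each connected component of $\Spec B$.

\begin{thm}[Yekutieli--Zhang] \label{thm.main}
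Let $A$ be an algebra.
\begin{enumerate}
\item There is a rigid dualizing complex $(R_A, \rho_A)$ over $A$, and
between any two such there is exactly one rigid isomorphism.
\item If $f^* : A \to B$ is finite, then $f^{\flat} R_A$ admits a
rigidifying isomorphism. For each such isomorphism $\sigma$ there is exactly
one rigid isomorphism $(f^{\flat} R_A, \sigma) \iso (R_B, \rho_B)$.
\item If $f^* : A \to B$ is essentially smooth, then $f^{\sharp} R_A$ admits
a rigidifying isomorphism. For each such isomorphism $\sigma$ there is
exactly one rigid isomorphism $(f^{\sharp} R_A, \sigma) \iso (R_B, \rho_B)$.
\end{enumerate}
\end{thm}

The statement of \cite[Theorem 0.1]{YZ2} is the case in which $\sigma$ is
the particular isomorphism denoted there by $f^{\flat}(\rho_A)$ or
$f^{\sharp}(\rho_A)$. Our proof does not use the construction of these two
isomorphisms, nor any of their properties. It also yields the second theorem
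of \cite{YZ2}.

\begin{thm}[Yekutieli--Zhang] \label{thm.all}
If $\Spec A$ is connected, then every nonzero rigid complex over $A$ has a
unique rigid isomorphism to $(R_A, \rho_A)$.
\end{thm}

Both theorems are proved in Section \ref{sec.rigid}. Here is the idea.
Choose a finite homomorphism $P \to A$, with $P$ a localized polynomial ring
in $n$ variables over $\K$, and let $\D := \RHom_P(-, P[n])$. Theorem
\ref{thm.square} says that
\begin{equation} \label{eqn.key}
\Sq_{A/\K}(\D X) \cong \D(X \Lotimes_A X)
\end{equation}
functorially in $X \in \Dbf(A)$. Hence a rigidifying isomorphism for $\D X$
is the same thing as an isomorphism $X \Lotimes_A X \iso X$. The
multiplication of $A$ is such an isomorphism, and this gives existence.
A count of Betti numbers reduces uniqueness to a remark about invertible
modules. Since $P$ was arbitrary, parts (2) and (3) follow by choosing it
suitably for $B$, without computing another square.

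Let us compare this with the earlier proofs. In \cite{YZ2} a rigid structure
is carried from $\K$ to $A$ by two transfer theorems, for finite and for
essentially smooth homomorphisms \cite[Theorems 5.3 and 6.3]{YZ1}.
Uniqueness is a separate argument, based on Grothendieck's classification of
dualizing complexes and on the behavior of squares under twists and scalars.
Some proofs in \cite{YZ1} had gaps, and the theory was rebuilt in \cite{Ye}
and \cite{OSY}. A second route is due to Avramov, Iyengar and Lipman
\cite[Theorem 8.5.6]{AIL}. They combine a theory of rigidity with respect to
semidualizing complexes with the reduction theorem for derived Hochschild
cohomology \cite[Theorem 4.1]{AILN}. Most recently Bhatt, Blickle, Schwede
and Tucker \cite[Section 4.2]{BBST} recovered part (1) for finite type
algebras. They exhibit the dualizing complex as the unit of a symmetric
monoidal structure, first for smooth algebras and then for their quotients.
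Each of these works proves much that is not proved here. For Theorem
\ref{thm.main}, however, the one calculation \eqref{eqn.key} takes the place
of the transfer theorems, the reduction theorem, the monoidal structure and
the classification of dualizing complexes. Parts (1) and (2) need only
resolutions, adjunction and one Koszul complex. Part (3) needs in addition
two classical facts about regular sequences, stated in Section
\ref{sec.review}.

Formula \eqref{eqn.key} is not new: Shaul \cite[Theorem 7]{Sh1} deduced it
from the reduction theorem. The argument closest to ours is also his. Over a
field, he obtains the formula from a K\"unneth isomorphism and adjunction,
taking the existence of a rigid dualizing complex as input
\cite[Theorem 2.6]{Sh2}; see also his study of tensor products of dualizing
DG modules in \cite{Sh3}. Our contribution is to make the K\"unneth
calculation over $P$, at the level of complexes. There it requires no prior
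knowledge of rigidity and no flatness of $A$, so it can serve as the first
step of the theory.

\section{Review of Resolutions and Squares} \label{sec.review}

All DG algebras are nonpositive and strictly graded-commutative. We use the
following standard facts; see \cite{Ke} and \cite[Sections 1--3]{Ye}.
\begin{enumerate}
\item[(a)] Every DG module has a semi-free resolution and a K-injective
resolution. Semi-free DG modules are K-projective and K-flat.
\item[(b)] Restriction along a quasi-isomorphism of DG algebras is an
equivalence of derived categories.
\item[(c)] Every homomorphism of DG algebras factors as the adjunction of a
set of free graded-commutative variables, followed by a surjective
quasi-isomorphism.
\end{enumerate}

A {\em resolution} of an algebra $A$ is a surjective quasi-isomorphism
$\tA \to A$ of DG $\K$-algebras, with $\tA$ K-flat over $\K$. We write
$\tA^{\e} := \tA \otimes \tA$.

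\begin{dfn} \label{dfn.sq}
Given $M \in \Der(A)$, represent its image in $\Der(\tA)$ by a DG module
$\tilde{M}$ that is K-flat over $\K$, and take a K-injective resolution
$\tilde{M} \otimes \tilde{M} \to J$ over $\tA^{\e}$. Then
\[ \Sq_{A/\K} M := \Hom_{\tA^{\e}}(A, J) \in \Der(A) , \]
with $A$ acting through the first argument.
\end{dfn}

Up to isomorphism, this functor does not depend on $\tA$. Indeed, a morphism
of resolutions $\tA_1 \to \tA_2$ gives a quasi-isomorphism
$\tA_1^{\e} \to \tA_2^{\e}$, so the natural $A$-linear restriction map
between the two squares is an isomorphism by (b). Moreover, any two
resolutions receive morphisms from a third, as one sees by applying (c) to
$\K \to \tA_1 \times_A \tA_2$. Isomorphic functors have isomorphic
categories of rigid complexes, so we may choose $\tA$ as we please. We shall
not need the harder fact that the comparison isomorphism is canonical
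\cite{AILN, Ye}. Note also that the requirement in \cite{YZ2} that a rigid
complex have finite flat dimension over $\K$ is automatic, since $\K$ has
finite global dimension.

The next two facts are used only for part (3) of Theorem \ref{thm.main}.
Let $C$ be a noetherian ring and let $B = C / \fa$.
\begin{enumerate}
\item[(d)] Suppose $C$ and $B$ are formally smooth over a ring $A$. Then
$\fa$ is generated by a regular sequence locally along $\Spec B$, and the
sequence
\[ 0 \to \fa / \fa^2 \to B \otimes_C \Omega^1_{C/A} \to \Omega^1_{B/A}
\to 0 \]
is split exact. See \cite[$0_{\mathrm{IV}}$, 19.5.4]{EGA} and
\cite[Theorems 16.3 and 25.2]{Ma}.
\item[(e)] Suppose $\fa$ is generated by a regular sequence of length $c$
locally along $\Spec B$. Then for $N \in \Der^{\mathrm{b}}(C)$ there is an
isomorphism
\[ \RHom_C(B, N) \cong
\Hom_B \bigl( {\textstyle\bigwedge^c} (\fa / \fa^2), B \bigr)[-c]
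\Lotimes_C N \]
in $\Der(B)$. This is the Koszul calculation known as the fundamental local
isomorphism \cite[III.7.2 and III.7.3]{RD}.
\end{enumerate}

\section{The Square of a Dual} \label{sec.square}

\begin{dfn}
A {\em presentation} of an algebra $A$ is a finite $\K$-algebra homomorphism
$P \to A$, where $P$ is a localization of a polynomial ring
$\K[t_1, \ldots, t_n]$.
\end{dfn}

Every algebra has a presentation, and we fix one for this section. The rings
$P$ and $P^{\e} := P \otimes P$ are noetherian and flat over $\K$. They have
finite global dimension by Hilbert's syzygy theorem. In particular a complex
of $A$-modules lies in $\Dbf(A)$ if and only if it is perfect over $P$.

Put $W := P[n]$, choose a bounded injective resolution $W \otimes W \to I$
over $P^{\e}$, and let
\[ E := \Hom_{P^{\e}}(P, I) . \]
This is a bounded complex of injective $P$-modules. The Koszul complex on
the elements $t_i \otimes 1 - 1 \otimes t_i$ resolves $P$ over $P^{\e}$. By
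its self-duality, $\operatorname{Ext}^i_{P^{\e}}(P, P^{\e})$ is $P$ for
$i = n$ and zero otherwise. As $W \otimes W \cong P^{\e}[2n]$, the
cohomology of $E$ is a copy of $P$ in degree $-n$. A cocycle representing a
generator gives a quasi-isomorphism $W \to E$, which we fix.

For a complex $X$ of $A$-modules define
\[ \D X := \Hom_P(X, E) , \qquad R := \D A . \]
Thus $R \cong \RHom_P(A, P)[n]$, and $\D X = \Hom_A(X, R)$ by adjunction.
The first lemma is well known; cf.\ \cite[Section V.2]{RD}.

\begin{lem} \label{lem.dual}
The functor $\D$ is a contravariant equivalence of $\Df(A)$ with itself. It
preserves $\Dbf(A)$ and the supports of objects of $\Dbf(A)$. The complex $R$
is dualizing.
\end{lem}

\begin{proof}
If $X \in \Dbf(A)$, then $X$ is perfect over $P$. Hence so is $\D X$, and
the $A$-linear evaluation map $X \to \D \D X$ is a quasi-isomorphism.
Because $E$ is bounded, each cohomology module of $\D X$ or $\D \D X$
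depends only on a bounded truncation of $X$. So for all $X \in \Df(A)$ we
have $\D X \in \Df(A)$ and $X \iso \D \D X$.

The complex $R$ is a bounded complex of injective $A$-modules, and the case
$X = A$ shows that it is dualizing. For $X \in \Dbf(A)$ and a prime $\fp$ we
have $(\D X)_{\fp} \cong \RHom_{A_{\fp}}(X_{\fp}, R_{\fp})$. So $\D$ does not
enlarge supports, and by biduality it preserves them.
\end{proof}

\begin{thm} \label{thm.square}
There is an isomorphism
\[ \theta_X : \Sq_{A/\K}(\D X) \iso \D(X \Lotimes_A X) \]
in $\Der(A)$, functorial in $X \in \Dbf(A)$.
\end{thm}

\begin{proof}
Applying (c) to $P \to A$ gives a resolution $\tA \to A$ in which $\tA$ is a
nonpositive complex of free $P$-modules. Let $F \to X$ be a semi-free
resolution over $\tA$. Define
\[ F^{\vee} := \Hom_P(F, W) , \qquad J := \Hom_{P^{\e}}(F \otimes F, I) . \]
These are DG modules over $\tA$ and $\tA^{\e}$ respectively. The tensor
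product of homomorphisms, followed by $W \otimes W \to I$, is the
$\tA^{\e}$-linear K\"unneth map
\[ \kappa : F^{\vee} \otimes F^{\vee} \to J . \]
We claim that $F^{\vee}$ and $\kappa$ can be used in Definition
\ref{dfn.sq} for $M = \D X$.

Since $F$ is K-projective over $\tA$ and $\tA$ is K-projective over $P$, the
complex $F$ is K-projective over $P$. It is also perfect over $P$. So, as a
complex of $P$-modules, it is homotopy equivalent to a bounded complex of
finitely generated projective modules. The following assertions are clear
for such a complex, and they are unaffected by a $P$-linear homotopy
equivalence; hence they hold for $F$.
\begin{enumerate}
\item[(i)] $F^{\vee}$ is K-flat over $\K$.
\item[(ii)] $F^{\vee} \to \Hom_P(F, E)$ is a quasi-isomorphism.
\item[(iii)] $\kappa$ is a quasi-isomorphism.
\end{enumerate}
The $\tA$-linear quasi-isomorphisms
$F^{\vee} \to \Hom_P(F, E) \leftarrow \D X$ show that $F^{\vee}$ represents
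$\D X$. Next, for every DG $\tA^{\e}$-module $N$ adjunction gives
\begin{equation} \label{eqn.adj}
\Hom_{\tA^{\e}}(N, J) \cong
\Hom_{P^{\e}}(F \otimes_{\tA} N \otimes_{\tA} F, \, I) .
\end{equation}
If $N$ is acyclic then so is the right side, because $F$ is K-flat and $I$
is K-injective. Thus $J$ is K-injective, and the claim is proved.

Now take $N = A$ in \eqref{eqn.adj}; the isomorphism is then $A$-linear, by
naturality in $N$. The complex $\bar{F} := A \otimes_{\tA} F$ is a semi-free
resolution of $X$ over $A$, since $F \to \bar{F}$ is a quasi-isomorphism.
We have $F \otimes_{\tA} A \otimes_{\tA} F = \bar{F} \otimes_A \bar{F}$, and
$P^{\e}$ acts on this complex through $P$. Therefore
\begin{equation} \label{eqn.calc}
\begin{aligned}
\Sq_{A/\K}(\D X) = \Hom_{\tA^{\e}}(A, J)
& \cong \Hom_{P^{\e}}(\bar{F} \otimes_A \bar{F}, \, I) \\
& \cong \Hom_{P}(\bar{F} \otimes_A \bar{F}, \, E) = \D(X \Lotimes_A X) .
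\end{aligned}
\end{equation}
These are isomorphisms of complexes of $A$-modules, and $\theta_X$ is their
composition.

Finally, let $\phi : X \to Y$ be a morphism in $\Dbf(A)$. Represent it by a
homomorphism $u : F \to G$ between the chosen semi-free resolutions over
$\tA$. Then $u^{\vee}$ represents $\D \phi$ in $\Der(\tA)$. As $\kappa$ is
natural in $F$, the morphism $\Sq_{A/\K}(\D \phi)$ is induced by
$\Hom_{P^{\e}}(u \otimes u, I)$. Under \eqref{eqn.calc} it becomes
$\D(\bar{u} \otimes \bar{u})$, where $\bar{u} := A \otimes_{\tA} u$. The map
$\bar{u}$ represents $\phi$ in $\Der(\tA)$, and so also in $\Der(A)$ by (b).
Hence $\theta$ is functorial.
\end{proof}

\begin{dfn}
An {\em idempotent complex} over $A$ is a pair $(X, \mu)$, where
$X \in \Dbf(A)$ and $\mu : X \Lotimes_A X \iso X$ is an isomorphism in
$\Der(A)$. A morphism $(X, \mu) \to (Y, \nu)$ is a morphism $\phi : X \to Y$
in $\Der(A)$ with $\phi \circ \mu = \nu \circ (\phi \otimes \phi)$.
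\end{dfn}

No associativity or commutativity is required of $\mu$.

\begin{cor} \label{cor.equiv}
The assignment $(X, \mu) \mapsto (\D X, \, \theta_X^{-1} \circ \D \mu)$ is a
contravariant equivalence from idempotent complexes to rigid complexes
over $A$.
\end{cor}

\begin{proof}
We use Lemma \ref{lem.dual}, noting that $X \Lotimes_A X \in \Df(A)$. Every
object of $\Dbf(A)$ is isomorphic to some $\D X$, and every rigidifying
isomorphism of $\D X$ equals $\theta_X^{-1} \circ \D \mu$ for a unique
isomorphism $\mu$. Every morphism $\D Y \to \D X$ equals $\D \phi$ for a
unique $\phi$. By the functoriality of $\theta$, it is rigid exactly when
$\D \mu \circ \D \phi = \D(\phi \otimes \phi) \circ \D \nu$, that is, when
$\phi \circ \mu = \nu \circ (\phi \otimes \phi)$.
\end{proof}

\section{Existence, Uniqueness and Change of Algebra} \label{sec.rigid}

The multiplication $\mu_A : A \otimes_A A \to A$ makes $A$ an idempotent
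complex. The next lemma says that it is essentially the only one. Its first
half is a Poincar\'e series argument of the kind used in \cite{AIL}, and its
second half is the usual proof that the unit of a tensor category is unique
\cite{Sa}.

\begin{lem} \label{lem.idem}
The support of an idempotent complex $(X, \mu)$ is open and closed in
$\Spec A$. If it is all of $\Spec A$, then there is exactly one isomorphism
$(X, \mu) \iso (A, \mu_A)$.
\end{lem}

\begin{proof}
Take a prime $\fp$ with residue field $k$, and let
\[ h := \sum\nolimits_i \dim_k \mathrm{H}^{-i}(k \Lotimes_A X) \, z^i
\in \mathbb{Z}((z)) . \]
The coefficients of $h$ are the ranks of the terms of a minimal free
resolution of $X_{\fp}$. The isomorphism $\mu$ gives $h^2 = h$. So $h$ is
$0$ or $1$, and $X_{\fp}$ is isomorphic to $0$ or $A_{\fp}$. We may
therefore replace $X$ by the module $L := \mathrm{H}^0 X$, which is finitely
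generated and projective of rank at most $1$. Its support is open and
closed.

If the support is $\Spec A$, then $L$ is invertible. So
$\mu : L \otimes_A L \to L = A \otimes_A L$ has the form
$\epsilon \otimes 1_L$ for a unique isomorphism $\epsilon : L \iso A$. For
any isomorphism $\phi : L \iso A$ we then have
$\phi \circ \mu = \mu_A \circ (\epsilon \otimes \phi)$. This equals
$\mu_A \circ (\phi \otimes \phi)$ if and only if $\phi = \epsilon$.
\end{proof}

\begin{proof}[Proof of Theorems \textup{\ref{thm.main}} and
\textup{\ref{thm.all}}]
(1) Choose a presentation $P \to A$. Let $(R_A, \rho_A)$ be the rigid
complex that corresponds to $(A, \mu_A)$ under Corollary \ref{cor.equiv}.
It is dualizing by Lemma \ref{lem.dual}.

Since $\D$ preserves supports, Lemma \ref{lem.idem} says that every rigid
complex $(M, \rho)$ has open and closed support, and that it has a unique
rigid isomorphism to $(R_A, \rho_A)$ if this support is $\Spec A$. The
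support is $\Spec A$ when $M$ is dualizing, because then
$\RHom_A(M, M) \cong A$. This proves (1). The support is also $\Spec A$ when
$M \neq 0$ and $\Spec A$ is connected, which proves Theorem \ref{thm.all}.

As the presentation was arbitrary, we have shown in addition that
\begin{equation} \label{eqn.any}
R_B \cong \RHom_P(B, P)[n] \quad \text{in } \Der(B)
\end{equation}
for every algebra $B$ and every presentation $P \to B$ in $n$ variables.

For parts (2) and (3) it now suffices to find any isomorphism in $\Der(B)$
from $f^{\flat} R_A$, respectively $f^{\sharp} R_A$, to $R_B$. Such an
isomorphism shows that the complex is dualizing, and transports $\rho_B$ to
a rigidifying isomorphism of it. Part (1), applied to $B$, then gives the
unique rigid isomorphism for each $\sigma$.

\medskip \noindent
(2) The composition $P \to A \to B$ is a presentation of $B$. By adjunction
and \eqref{eqn.any},
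\[ f^{\flat} R_A \cong \RHom_A \bigl( B, \RHom_P(A, P) \bigr)[n]
\cong \RHom_P(B, P)[n] \cong R_B . \]

\medskip \noindent
(3) Both $f^{\sharp} R_A$ and the right side of \eqref{eqn.any} are the
direct sums of the corresponding complexes for the connected components of
$\Spec B$. So we may assume that $\Omega^1_{B/A}$ has constant rank $d$.
Choose a surjection of $P$-algebras $P' \to B$, with $P'$ a localization of
$P[s_1, \ldots, s_m]$. It is a presentation of $B$ in $n + m$ variables. It
factors through $C := P' \otimes_P A$, which is a localization of
$A[s_1, \ldots, s_m]$. Write $B = C / \fa$.

Since $P'$ is flat over $P$ and $A$ is perfect over $P$, the base change
morphism
\[ C \otimes_A R_A \cong P' \otimes_P \RHom_P(A, P)[n] \to
\RHom_{P'}(C, P')[n] \]
is an isomorphism in $\Der(C)$. By (d), the $B$-module $\fa / \fa^2$ is
projective of rank $c := m - d$. As $\Omega^1_{C/A}$ is free, taking
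determinants in (d) shows that the dual of $\bigwedge^c (\fa / \fa^2)$ is
$\Omega^d_{B/A}$. Using in turn \eqref{eqn.any}, adjunction, base change and
(e), we get
\[ \begin{aligned}
R_B & \cong \RHom_{P'}(B, P')[n + m] \\
& \cong \RHom_C \bigl( B, \RHom_{P'}(C, P') \bigr)[n + m] \\
& \cong \RHom_C(B, C \otimes_A R_A)[m] \\
& \cong \Omega^d_{B/A}[m - c] \Lotimes_A R_A = f^{\sharp} R_A
\end{aligned} \]
in $\Der(B)$.
\end{proof}

The last calculation is the classical one for a regular immersion between
smooth schemes; compare \cite[Sections III.7--8]{RD}. We close with an
observation that is not needed for the theorems.

\begin{rem}
The rigid trace of a finite homomorphism $f^* : A \to B$ can also be read
off from \eqref{eqn.calc}. Construct $\rho_A$ and $\rho_B$ from the same
$P$, $I$ and $W \to E$. Then $R_B = \D B = f^{\flat} R_A$, and the trace
$\Tr : R_B \to R_A$ is $\D(f^*)$. By (c) there is a lift $\tA \to \tB$ of
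$f^*$ with $\tB$ degreewise free over $P$. Take $F = \tA$ for $X = A$, and
$F = \tB$ for $X = B$, and call the resulting K-injective DG modules $J_A$
and $J_B$. Restriction along $\tA^{\e} \to \tB^{\e}$ gives a map
$J_B \to J_A$ compatible with the K\"unneth maps. So the morphism
$\Sq_{f^*/\K}(\Tr)$ of \cite{YZ1, Ye} is the induced map
\[ \Hom_{\tB^{\e}}(B, J_B) \to \Hom_{\tA^{\e}}(A, J_A) . \]
Under \eqref{eqn.calc} this is again $\D(f^*)$. Therefore
$\Sq_{f^*/\K}(\Tr) \circ \rho_B = \rho_A \circ \Tr$, which says that $\Tr$ is
a rigid trace morphism. By adjunction, $\rho_B$ is the only rigidifying
isomorphism of $f^{\flat} R_A$ with this property.
\end{rem}

\end{document}
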